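\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}
\newtheorem{pred}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{remark}[teor]{Remark}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill\rule{6.5pt}{6.5pt}\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\mathbf U}
\newcommand{\bF}{\mathbf F}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfs}{\mathsf s}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}
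\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The Hecke type quantum matrix algebras for arbitrary $q$:\\
the ideal of Cayley-Hamilton identities\\ and the spectral parameterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurevich, Pyatov and Saponov factorized the Cayley-Hamilton identity of the
$GL(m|n)$ type quantum matrix algebras and parameterized its coefficients by
even and odd eigenvalues. They excluded the roots of unity and took the
independence of the eigenvalues as a hypothesis. We prove the identity and its
factorization for every Hecke type quantum matrix algebra and every complex
$q\neq0$. Unless $q^2$ has order $2$, $4$ or $6$, we also show that the
parameterization is an isomorphism and find all polynomial identities of the
quantum matrix. The main auxiliary result is a decomposition of the tensor
representations of an arbitrary Hecke type R-matrix at a root of unity. It implies
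that over $\C$ Skryabin's one-dimensional source condition holds automatically
when the order of $q^2$ is neither $4$ nor $6$.
\end{abstract}

\tableofcontents

\section{Introduction}

The quantum matrix (QM) algebras are a common generalization of the RTT algebras and the
reflection equation (RE) algebras. For the QM algebras of $GL(m)$ type the
Cayley-Hamilton theorem was obtained by A.~Isaev, O.~Ogievetsky and P.~Pyatov
\cite{IOP}. D.~Gurevich, P.~Pyatov and P.~Saponov extended it to the $GL(m|n)$ type
\cite{GPS1}, thus quantizing the supermatrix identity of I.~Kantor and I.~Trishin
\cite{KT}. In the sequel \cite{GPS2} they proved the Littlewood-Richardson rule for
the Schur functions of the quantum matrix, split the identity into an even and an odd
factor, and expressed the Schur functions by supersymmetric polynomials in $m+n$
eigenvalues. These constructions use the primitive idempotents of the semisimple Hecke
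algebras, so they do not make sense at the roots of unity. Moreover, the parameterization in
\cite{GPS2} assumes that one Schur function is invertible and that $m+n$ ratios of Schur
functions are algebraically independent. For the standard RE algebra over $\C(q)$, an
isomorphism of the center with the algebra of supersymmetric polynomials was recently
established in \cite{LLZ}.

At a root of unity the first obstacle is to define $m$ and $n$. In the semisimple case
Ph\`ung H\^o Hai \cite{Hai} and A.~Davydov \cite{Da} deduced from total positivity that
the Hilbert series of the skew-symmetric algebra of a Hecke type R-matrix is rational;
$m$ and $n$ are the degrees of its numerator and denominator. For the RTT algebras,
\cite{Hai} also gives the linear relations among the Schur functions.
S.~Skryabin \cite{Sk1,Sk2} constructed the Schur functions of the RTT algebras for any $q$,
as classes of comodules, and proved rationality under the {\em one-dimensional source
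condition}: each indecomposable summand of the tensor representations is a summand of a
module induced from a one-dimensional module of a parabolic subalgebra. He noted that the
condition can fail, and asked whether it holds for all skew invertible R-matrices.

In this paper we obtain the factorized Cayley-Hamilton identity with no condition on $q$
or on the tensor representations. We proceed as follows. In section \ref{s2} we define the
Schur functions without idempotents and show that each relation among them can be
differentiated to give a matrix identity. In section \ref{s3} we decompose the tensor
representations at a root of unity (theorem \ref{t:str}). This answers Skryabin's question
over $\C$, except for two orders of $q^2$, and does not use skew invertibility. In section
\ref{s4} the two results are combined to prove theorem \ref{t:main} below. Three auxiliary
lemmas are placed in the appendix.

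\smallskip
The rest of the introduction fixes the notation and states the main result.
Let $V\neq 0$ be a finite dimensional complex vector space and
$R,F\in{\rm Aut}(V^{\ot2})$. We write $R_i$ for $R$ acting in the factors $i,i+1$ of a
tensor power of $V$, and $Y_i$ for $Y\in\End V$ acting in the factor $i$. Of the
conditions imposed in \cite{GPS2} we keep only the first four.
\begin{enumerate}
\item[i)] $R$ and $F$ are {\em strict skew invertible}. For $R$ this means that
$Y\mapsto\Tr_{(1)}(R_1Y_1)$ is a bijection of $\End V$, and that the unique matrix $D$ with
$\Tr_{(2)}(R_1D_2)=I$ is invertible. We put $\Tr_RY:=\Tr(DY)$.
\item[ii)] $R_1R_2R_1=R_2R_1R_2$ and $F_1F_2F_1=F_2F_1F_2$.
\item[iii)] $R_1F_2F_1=F_2F_1R_2$ and $F_1F_2R_1=R_2F_1F_2$.
\item[iv)] $(R-qI)(R+q^{-1}I)=0$, where $q\in\C\setminus\{0\}$.
\end{enumerate}
It is well known that $D\ot D$ then commutes with $R$ (see, e.g., \cite{OP}). By a
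{\em Hecke type R-matrix} we mean any $R$ satisfying the braid relation and iv). It makes
$V^{\ot k}$ a module over the Hecke algebra $\cH_k=\cH_k(q)$, the generator $T_i$ acting
as $R_i$. We denote by $\ell$ the multiplicative order of $q^2$, except that for $q^2=1$
we put $\ell=\infty$. Thus $\ell=\infty$ exactly when all $\cH_k$ are semisimple.

The QM algebra $\cM=\cM(R,F)$ is generated by the entries of a matrix $M$ with the
relations $R_1X_2=X_2R_1$, where
$$
M_{\overline1}:=M_1,\qquad M_{\overline{k+1}}:=F_kM_{\overline k}F_k^{-1},\qquad
X_k:=M_{\overline1}\cdots M_{\overline k}.
$$
The powers of $M$ are $M^{\overline0}:=I$ and
$M^{\overline k}:=\Tr_{R(2\dots k)}(X_kR_{k-1}\cdots R_1)$. Put
\begin{equation}\label{ek}
\wedge^k:=V^{\ot k}\Big/\sum_i{\rm Im}(R_i+q^{-1}),\qquad
e_k(M):=\Tr\bigl(D^{\ot k}X_k\,\big|\,\wedge^k\bigr),\qquad
E_R(u):=\sum_{k\ge0}u^k\dim\wedge^k .
\end{equation}
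Let $\Lambda$ be the complex algebra of symmetric functions, with $e_k,h_k,p_k,s_\lambda$
as in \cite{Mac}. We shall see that $e_k\mapsto e_k(M)$ extends to a homomorphism
$f\mapsto f(M)$ from $\Lambda$ to $\cM$. Its image is the {\em characteristic subalgebra}
${\rm Char}(R,F)$. For $\ell=\infty$ the elements $s_\lambda(M)$ are those of \cite{GPS2}.
For $f=\sum t^jf_j\in\Lambda[t]$ we put $f(M):=\sum M^{\overline j}f_j(M)$, and call $f$
an {\em identity} if $f(M)=0$. The identities form an ideal, and the multiplication
induced from $\Lambda[t]$ on the matrices $f(M)$ is the product $*$ of \cite{OP,GPS2}.

The {\em parameterization map} of type $(m|n)$ is the homomorphism
$\Lambda\to\C[\mu_1,\dots,\mu_m,\nu_1,\dots,\nu_n]$ given by
\begin{equation}\label{par}
E(u):=\sum_ke_ku^k\ \mapsto\ \frac{\prod_{i=1}^m(1+x_iu)}{\prod_{j=1}^n(1-y_ju)},\qquad
x_i:=q^{-1}\mu_i,\quad y_j:=-q\nu_j .
\end{equation}
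We use the following facts (\cite{BR}; \cite{Mac}, section I.3, examples 23 and 24). The image
of (\ref{par}) is the algebra of supersymmetric polynomials, that is, polynomials
symmetric in $x$ and in $y$ which do not depend on $s$ after the substitution
$x_1=-y_1=s$. The kernel $I_{m|n}$ is spanned by the $s_\lambda$ with
$\lambda\supset[m+1|n+1]$, where $[m|n]:=(n^m)$. If $\lambda$ is the rectangle $[m|n]$ with
a diagram $\alpha$ attached on the right and the transpose of a diagram $\beta$ attached below, then
\begin{equation}\label{BR}
s_\lambda\mapsto\Delta\,s_\alpha(x)s_\beta(y),\qquad\Delta:=\prod_{i,j}(x_i+y_j).
\end{equation}
For $\alpha=(1^k)$, $\beta=(1^r)$ this diagram is denoted $[m|n]^k_r$; zero indices are
omitted. Finally, let $\cJ_{m|n}$ be the ideal of those $f\in\Lambda[t]$ whose image in
$\C[\mu,\nu][t]$ is divisible by
$$
\chi(t):=\prod_{i=1}^m(t-\mu_i)\prod_{j=1}^n(t-\nu_j).
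$$

\begin{teor}\label{t:main}
Let $R,F$ satisfy i)--iv), with any $q\neq0$. Then $E_R(u)$ is a rational function. Let $m$
and $n$ be the degrees of its numerator and denominator in lowest terms.
\begin{enumerate}
\item[a)] The map $\Lambda\to\cM$ is a homomorphism, it vanishes on $I_{m|n}$, and
$s_{[m|n]}(M)\neq0$.
\item[b)] Every element of $\cJ_{m|n}$ is an identity. In particular,
\begin{gather}
\sum_{k=0}^m\sum_{r=0}^n(-q)^kq^{-r}M^{\overline{m+n-k-r}}\,s_{[m|n]^k_r}(M)=0,\label{CH}\\
\Bigl(\sum_{k=0}^m(-q)^kM^{\overline{m-k}}s_{[m|n]^k}(M)\Bigr)*
\Bigl(\sum_{r=0}^nq^{-r}M^{\overline{n-r}}s_{[m|n]_r}(M)\Bigr)=0.\label{CHf}
\end{gather}
\item[c)] If $\ell\notin\{2,4,6\}$, there are no other identities. The map (\ref{par}) then
induces an isomorphism of ${\rm Char}(R,F)$ onto the algebra of supersymmetric polynomials,
under which the ideal of polynomials in ${\rm Char}(R,F)[t]$ annihilating $M$ becomes
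\begin{equation}\label{ideal}
\Delta\,\chi(t)\cdot\C[\mu,\nu]^{S_m\times S_n}[t].
\end{equation}
For $\ell\in\{4,6\}$ the same holds if and only if all zeros of $E_R$ are real.
\end{enumerate}
\end{teor}

In the situation c), the order $m+n$ of (\ref{CH}) is therefore the least possible, and up to
a scalar (\ref{CH}) is the only identity of the lowest total degree. For $\ell=2$ part c) is
false in general (remark \ref{r:2}). For $\ell=4,6$ there are Hecke type R-matrices whose series
$E_R$ has non-real zeros. We do not know whether any of them is skew invertible (remark \ref{r:46}).

\section{Structure of the characteristic subalgebra}\label{s2}

Here $q$ is arbitrary. In subsection \ref{s21} we show that the relations among the elements
$s_\lambda(M)$ depend only on the indecomposable summands of the $\cH_k$-modules $V^{\ot k}$.
In subsection \ref{s22} we pass from these relations to matrix identities.

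\subsection{Schur functions without idempotents}\label{s21}

Put $\cB_k:=\End_{\cH_k}(V^{\ot k})$, so that $\cB_{j+k}\subset\cB_j\ot\cB_k$. A {\em trace}
on $\cB_k$ is a linear form vanishing on commutators.

\begin{lem}\label{l:univ}
a) $X_k\in\cB_k\ot\cM$, and every element of $\cB_k$ is obtained by applying a linear form on
$\cM$ to the entries of $X_k$.

b) For any trace $\tau$ on $\cB_k$,
\begin{equation}\label{ptr}
({\rm id}\ot\tau)\bigl((I\ot D^{\ot k})X_{j+k}\bigr)=X_j\,\tau(D^{\ot k}X_k).
\end{equation}
\end{lem}

\begin{pf}
Let $\bF:V^{\ot k}\ot V^{\ot j}\to V^{\ot j}\ot V^{\ot k}$ be the crossing of the two groups of
factors built from $F$. By ii) and iii) it intertwines the actions of $\cH_j$ and $\cH_k$, and
conjugation by it takes $M_{\overline i}$ to $M_{\overline{i+j}}$ for $i\le k$.

a) Define the copies $Y_{\overline i}$ of a numerical matrix in the same way as for $M$, and consider
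$$
\Theta_k:(\End V)^{\ot k}\to A_k:=\End V^{\ot k},\qquad
Y^1\ot\dots\ot Y^k\mapsto Y^1_{\overline1}\cdots Y^k_{\overline k}.
$$
Put $C_k:=\{Y_{\overline k}\}$. If $A_{k-1}C_k=A_k$, then
$A_kF_kC_k=A_kF_kA_{k-1}C_k=A_kF_kA_k=A_{k+1}$, the last equality by the skew invertibility of $F$.
Hence $A_kC_{k+1}=A_{k+1}$. By induction $\Theta_k$ is surjective, and so bijective.

The operator $R_i$ commutes with $Y_{\overline s}$ for $s\ne i,i+1$. Conjugating by a crossing
$\bF$ we obtain $[R_i,\Theta_k\xi]=\Theta_k({\rm ad}_i\xi)$, where ${\rm ad}_i$ is the operator
$\Theta_2^{-1}[R,\Theta_2(\cdot)]$ in the factors $i,i+1$. Regard $\xi$ as a linear form on the
degree $k$ part of the free algebra on the entries of $M$. Then $\xi(X_k)=\Theta_k\xi$. The form
$\xi$ descends to $\cM$ if and only if all ${\rm ad}_i\xi$ vanish, that is, $\Theta_k\xi\in\cB_k$.

b) By iii), $F_2R_1F_2^{-1}=F_1^{-1}R_2F_1$, so $\Tr_{R(3)}F_2R_1F_2^{-1}=I$. Multiply this by an
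arbitrary matrix in the first factor and take the usual trace over that factor. By i) we get
$\Tr_{R(2)}(F_1Y_1F_1^{-1})=(\Tr_RY)I$ for all $Y\in\End V$. Iteration gives
$$
\Tr_{R(j+1\dots j+k)}\bigl(\bF(Y\ot I)\bF^{-1}\bigr)=\Tr(D^{\ot k}Y)\,I,\qquad Y\in A_k .
$$
Let $f_{\alpha\beta},f'_{\alpha\beta}\in\cB_k$ be the blocks of $\bF,\bF^{-1}$ with respect to a basis
of $V^{\ot j}$. The last formula says that
$\sum_\beta f'_{\beta\gamma}D^{\ot k}f_{\alpha\beta}=\delta_{\alpha\gamma}D^{\ot k}$. This is an equality
in $\cB_k$, so $\sum_\beta\tau(D^{\ot k}f_{\alpha\beta}Yf'_{\beta\gamma})=\delta_{\alpha\gamma}\tau(D^{\ot k}Y)$
for $Y\in\cB_k$. It remains to use $X_{j+k}=(X_j\ot I)\bF(X_k\ot I)\bF^{-1}$.
\end{pf}

For a composition $\lambda$ of $k$ and an $\cH_k$-module $N$, let $N_\lambda$ be the largest quotient
of $N$ on which the generators of the parabolic subalgebra $\cH_\lambda$ act as $-q^{-1}$. For
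$N=V^{\ot k}$ it is $\wedge^\lambda:=\wedge^{\lambda_1}\ot\wedge^{\lambda_2}\ot\cdots$. Reordering
$\lambda$ replaces $\cH_\lambda$ by a conjugate subalgebra, and $N\mapsto N_\lambda$ by an isomorphic
functor. So we can define, linearly in $f\in\Lambda$ of degree $k$, a number $f(N)$ and a trace
$\tau_f$ on $\cB_k$ by
$$
e_\lambda(N):=\dim N_\lambda,\qquad\tau_{e_\lambda}(b):=\Tr(b\,|\,\wedge^\lambda).
$$
We put $f(M):=\tau_f(D^{\ot k}X_k)$, in agreement with (\ref{ek}). If $\ell=\infty$, then
$s_\lambda(N)$ is the multiplicity of the Specht module $S^\lambda$ in $N$, and $s_\lambda(M)$ is the
Schur function of \cite{GPS2}.

\begin{pred}\label{p:hom}
The map $f\mapsto f(M)$ is a homomorphism $\Lambda\to\cM$. For $f$ of degree $k$ the following are
equivalent: $f(M)=0$; \ $\tau_f=0$; \ $f(N)=0$ for each indecomposable summand $N$ of $V^{\ot k}$.
\end{pred}

\begin{pf}
By (\ref{ptr}), $e_\lambda(M)=e_{\lambda_1}(M)e_{\lambda_2}(M)\cdots$ for every composition $\lambda$.
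The first equivalence follows from lemma \ref{l:univ}\,a), since $D^{\ot k}$ is an invertible element of
$\cB_k$. The trace $\tau_f$ is a combination of characters of $\cB_k$-modules, so it is determined by its
values on the primitive idempotents. On an idempotent with image $N$ the value is $f(N)$.
\end{pf}

\subsection{Differentiation of relations}\label{s22}

For ordinary matrices the Cayley-Hamilton identity is a derivative of a trace identity (cf.\ \cite{Ra}).
We use a difference analogue of the derivative. Define a homomorphism $\sigma:\Lambda\to\Lambda[t]$ and a
linear map $\partial:\Lambda\to\Lambda[t]$ by
$$
\sigma E(u):=E(u)\,\frac{1+qtu}{1+q^{-1}tu},\qquad\partial f:=\frac{\sigma f-f}{(q-q^{-1})\,t}.
$$
A substitution of this kind is familiar from the skein theory of the annulus \cite{Mo}. Since
$\partial f$ is a Laurent polynomial in $q$, it is defined for $q=\pm1$ as well. We have
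\begin{equation}\label{leib}
\partial1=0,\qquad\partial e_c=e_{c-1}-q^{-1}t\,\partial e_{c-1},\qquad
\partial(e_cf)=(\partial e_c)f+\sigma(e_c)\,\partial f .
\end{equation}

\begin{pred}\label{p:der}
The identities form an ideal of $\Lambda[t]$. If $f\in\Lambda$ and $f(M)=0$, then $\partial f$ is an identity.
\end{pred}

\begin{pf}
Number the factors of $V^{\ot(k+1)}$ from $0$ to $k$, and put $\cE_k:=\End V\ot\cB_k$. Pair the elements of
$\Lambda[t]$ of total degree $k$ with $\varphi\in\cE_k$ by
$$
\langle t^je_\lambda,\varphi\rangle:=\Tr\bigl(R_{j-1}\cdots R_1R_0\,\varphi\ \big|\ V^{\ot(j+1)}\ot\wedge^\lambda\bigr).
$$
For $Y\in\End V$ let $Z:=\Tr_{(0)}(R_0Y_0)$, so that $\Tr(ZD)=\Tr Y$. Formula (\ref{ptr}) gives
$\langle f,Y\ot D^{\ot k}X_k\rangle=\Tr(ZDf(M))$. By i) the matrix $ZD$ is arbitrary. Hence, by lemma
\ref{l:univ}\,a), $f$ is an identity if and only if $\langle f,\cE_k\rangle=0$. The operator
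$\sft\varphi:=\Tr_{(0)}(R_0\varphi)$ maps $\cE_k$ to $\cE_{k-1}$, and
$\langle tf,\varphi\rangle=\langle f,\sft\varphi\rangle$. So the identities are stable under multiplication by
$t$, and they form an ideal.

Put $\varphi_{[i]}:=R_{i-1}\cdots R_0\,\varphi\,R_0\cdots R_{i-1}$ and
$\Sigma_c\varphi:=\sum_{i=0}^{c-1}\varphi_{[i]}$. This is the relative trace from $\cH_{c-1}$ to $\cH_c$.
It commutes with $R_0,\dots,R_{c-2}$, and in particular $\Sigma_{k+1}\varphi\in\cB_{k+1}$. By proposition
\ref{p:hom} it suffices to prove that
\begin{equation}\label{transf}
\tau_f(\Sigma_{k+1}\varphi)=\langle\partial f,\varphi\rangle\qquad\text{for }f\in\Lambda\text{ of degree }k+1 .
\end{equation}

We first show by induction on $c$ that
\begin{equation}\label{step1}
\Tr(\Sigma_c\varphi\,|\,\wedge^c\ot\wedge^\lambda)=\langle(\partial e_c)e_\lambda,\varphi\rangle .
\end{equation}
The case $c=1$ is trivial. The operator $\delta_c:=\sum_{i<c}(-q)^{-i}R_0\cdots R_{i-1}$ induces the usual
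comultiplication $\wedge^c\to V\ot\wedge^{c-1}$. On $\wedge^c$ the operator $\Sigma_c\varphi$ acts as
$\varphi\delta_c$ followed by the projection. So the left hand side of (\ref{step1}) is
$\Tr(\varphi\delta_c\,|\,V\ot\wedge^{c-1}\ot\wedge^\lambda)$. Now $\delta_c=1-q^{-1}R_0\delta'$, where $\delta'$
is $\delta_{c-1}$ in the factors $1,\dots,c-1$ and commutes with $\varphi$. By the cyclic property the trace equals
$$
\langle e_{c-1}e_\lambda,\varphi\rangle-q^{-1}\Tr\bigl(R_0\varphi\delta'\,|\,V\ot V\ot\wedge^{c-2}\ot\wedge^\lambda\bigr)
=\langle e_{c-1}e_\lambda,\varphi\rangle-q^{-1}\langle(\partial e_{c-1})e_\lambda,\sft\varphi\rangle ,
$$
and (\ref{step1}) follows from (\ref{leib}).

Next, let $\sfs_c\varphi\in\cE_{k-c}$ be the partial trace of $\varphi_{[c]}$ over $\wedge^c$, taken in the factors
$0,\dots,c-1$. We claim that
\begin{equation}\label{step2}
\langle f,\sfs_c\varphi\rangle=\langle\sigma(e_c)f,\varphi\rangle,\qquad f\in\Lambda[t].
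\end{equation}
Write $B:=R_{c-1}\cdots R_0$ and $B':=R_0\cdots R_{c-1}$. These operators map $V\ot\wedge^c$ to $\wedge^c\ot V$
and back. The braid relation gives $B'R_cB=R_c\cdots R_1R_0R_1\cdots R_c$. Therefore
$$
\sft\,\sfs_c\varphi=\Tr_{\wedge^c\ot V}(R_cB\varphi B')=\Tr_{V\ot\wedge^c}(B'R_cB\varphi)
=\Tr_{V\ot\wedge^c}(R_c\cdots R_1\,R_0\varphi\,R_1\cdots R_c)=\sfs_c\sft\varphi ,
$$
and it is enough to check (\ref{step2}) for $f=e_\lambda$. In that case the left hand side is
$\Tr(B'B\varphi\,|\,V\ot\wedge^c\ot\wedge^\lambda)$. By the Hecke condition,
\begin{equation}\label{JM}
B'B=1+(q-q^{-1})\sum_{i=1}^cR_{i-1}\cdots R_1R_0R_1\cdots R_{i-1}.
\end{equation}
Hence the left hand side equals
$\langle e_ce_\lambda,\varphi\rangle+(q-q^{-1})\Tr(\Sigma_c\sft\varphi\,|\,\wedge^c\ot\wedge^\lambda)$.
By (\ref{step1}) this is $\langle\sigma(e_c)e_\lambda,\varphi\rangle$.

To prove (\ref{transf}) for $f=e_ce_\lambda$, split $\Sigma_{k+1}\varphi$ into the terms with $i<c$ and those with
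$i\ge c$. The first group contributes (\ref{step1}). The second contributes
$\tau_{e_\lambda}(\Sigma_{k+1-c}\,\sfs_c\varphi)$, which is $\langle\sigma(e_c)\partial e_\lambda,\varphi\rangle$ by
induction on $k$ and (\ref{step2}). The sum agrees with (\ref{leib}).
\end{pf}

\section{Tensor representations at a root of unity}\label{s3}

In this section $R$ is any Hecke type R-matrix and $3\le\ell<\infty$. The decomposition theorem is stated in
subsection \ref{s31}. In subsection \ref{s32} we attach representations of symmetric groups to the
non-projective summands of $V^{\ot\ell}$. In subsection \ref{s33} we show that only finitely many projective
modules occur as summands of the spaces $V^{\ot k}$, so that certain explicit generating series are polynomials.
The theorem is deduced from this in subsection \ref{s34}.

\subsection{The decomposition theorem}\label{s31}

All modules are finite dimensional. We write $N\bt N'$ for the outer tensor product and $N\circ N'$ for the
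module induced from it. Let $\Omega$ be the group of $\ell$-th roots of unity. We need the following known facts.
\begin{enumerate}
\item[H1)] $\cH_k$ is semisimple for $k<\ell$. Induction from a parabolic subalgebra is left and right adjoint
to restriction, and the Mackey formula holds \cite{DJ}. Every $\cH_k$-module is a summand of the module induced
from its restriction to $\cH_\ell^{\ot\lfloor k/\ell\rfloor}$ (\cite{Du}, theorem 3.1; see also \cite{No}).
All this is true for $\ell=2$ too.
\item[H2)] $\cH_\ell$ has one non-simple block. It is the Brauer tree algebra of a line without exceptional
vertex \cite{U}. Its simple modules are $L_1$ (trivial), $L_2,\dots,L_{\ell-1}$ (sign). The projective cover $P_j$
of $L_j$ has composition factors $L_j,L_j,L_{j-1},L_{j+1}$, where $L_0=L_\ell=0$. The set $\cU$ of non-projective
indecomposable $\cH_\ell$-modules is finite, and each $U\in\cU$ has composition factors $L_j,L_{j+1},\dots,L_{j'}$,
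once each, for some $j\le j'$.
\item[H3)] The map $s_\lambda\mapsto[S^\lambda]$ identifies the sum of the complexified Grothendieck groups of all
$\cH_k$, as a Hopf algebra, with $\Lambda/(p_\ell,p_{2\ell},\dots)\cong\C[p_r:\ell\nmid r]$ (see \cite{LLT}).
We write $\cl N$ for the class of $N$ in the latter algebra. For projective $P$, Brauer reciprocity gives
$\cl P=\sum_\lambda\dim\Hom(P,S^\lambda)\,s_\lambda$. The classes of the indecomposable projective modules are
linearly independent.
\item[H4)] For $0<i<\ell$ let $\Pi_i$ be the set of partitions with at most $i$ rows and
$\lambda_1-\lambda_i\le\ell-i$. To $\lambda\in\Pi_i$ corresponds a simple module $L^\lambda$, the {\em Wenzl module
of type $i$}. Its restriction to $\cH_{|\lambda|-1}$ is the direct sum of the $L^{\lambda^-}$, where
$\lambda^-\in\Pi_i$ is $\lambda$ without one box \cite{W}. In degree $\ell$ the only non-projective Wenzl module of
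type $i$ is $L_i$. The modules of type $1$ are the trivial modules, and those of type $\ell-1$ are the sign modules.
In the Grothendieck group
\begin{equation}\label{GW}
[L^\lambda]=\sum_w{\rm sgn}(w)\,[S^{w\cdot\lambda}].
\end{equation}
Here $w$ runs over the affine Weyl group of $\mathfrak{sl}_i$, with the dot action and with translations by $\ell$
times the root lattice, and only the terms in which $w\cdot\lambda$ is a partition are kept \cite{GW}.
\end{enumerate}

Call a module {\em admissible} if it is a summand of a direct sum of modules $U_1\circ\dots\circ U_w\circ\cH_r$ with
$U_s\in\cU$ and $w,r\ge0$. By H1), the modules $V^{\ot k}$ and $L^\lambda$ are admissible. Let $K=\bigoplus K_k$ be the
complex vector space with basis the indecomposable admissible modules. From now on $[N]\in K$ denotes the sum of the
indecomposable summands of $N$, so $[N]$ determines $N$ up to isomorphism. Each $K_k$ is finite dimensional. By the
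Mackey formula, an admissible module restricts to $\cH_j\ot\cH_k$ as a direct sum of outer products of admissible
modules. Thus induction and restriction make $K$ a commutative and cocommutative bialgebra with nonnegative structure
constants.

Let $K^*$ be the graded dual of $K$, with the dual basis $\{N^*\}$. A group-like series $G=\sum G_k$, $G_k\in K_k$, is the
same thing as a character $y\mapsto y(G)$ of the algebra $K^*$. Its {\em support} is the set of indecomposable modules
occurring in it, and $G$ is {\em positive} if its coefficients are nonnegative. A set of indecomposable modules is
{\em closed} if it spans a subcoalgebra. The support of a positive group-like series is closed. Our object is the positive
group-like series
$$
G_R:=\sum_{k\ge0}[V^{\ot k}].
$$
For a subset $J$ of a coset $b\,\Omega\subset\C^\times$, with $0<|J|=i<\ell$, put
$$
G(J):=\sum_{\lambda\in\Pi_i}s_\lambda(J)\,[L^\lambda].
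$$
The bialternant formula shows that $s_{w\cdot\lambda}(J)={\rm sgn}(w)s_\lambda(J)$. So by (\ref{GW}) the class of $G(J)$
is the image of $\sum_\lambda s_\lambda(J)s_\lambda$, that is,
\begin{equation}\label{clG}
\cl G(J)=\exp\sum_{\ell\nmid r}p_r(J)\,p_r/r .
\end{equation}
Restrictions of Wenzl modules to parabolic subalgebras are semisimple, hence determined by their classes. Therefore $G(J)$ is
group-like. A {\em string of length $j$}, $0<j<\ell$, is a set
$$
J_j(a):=\{a\eta^{j-1},a\eta^{j-3},\dots,a\eta^{1-j}\},\qquad a>0,\quad\eta:=e^{\pi\sqrt{-1}/\ell}.
$$
By Weyl's product formula, $s_\lambda(J_j(a))>0$ for all $\lambda\in\Pi_j$.

\begin{teor}\label{t:str}
There are integers $m_1,\dots,m_{\ell-1}\ge0$ and real numbers $a_{js}>0$ such that
\begin{equation}\label{str}
G_R=\prod_{j=1}^{\ell-1}\prod_{s=1}^{m_j}G\bigl(J_j(a_{js})\bigr).
\end{equation}
If $\ell\notin\{4,6\}$, then $m_j=0$ for $1<j<\ell-1$.
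\end{teor}

We call $R$ {\em exceptional} if $m_j\ne0$ for some $j$ with $1<j<\ell-1$.

\subsection{Multiplicity spaces}\label{s32}

The construction below adapts the multiplicity modules of modular representation theory (see \cite{Th}). We use it in the
way the Frobenius functor is used for symmetric tensor categories in positive characteristic \cite{CEO}.

Let $\bU=U_1\bt\dots\bt U_w$ with $U_s\in\cU$, and let $N$ be an admissible $\cH_k$-module, $k=\ell w+r$. We refer to the
first $w$ groups of $\ell$ strands as blocks. Define $W_\bU(N)$ as the quotient of $\Hom_{\cH_\ell^{\ot w}}(\bU,N)$ by the
subspace of maps which are not split injections. Its dimension is the multiplicity of $\bU$ as a summand of $N$, and every
linear form on it is induced by an $\cH_\ell^{\ot w}$-map $N\to\bU$. The algebra $\cH_r$ acts on it.

Let $T\in\cH_k$ be the positive crossing of two neighbouring blocks. The rule
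\begin{equation}\label{cross}
f\mapsto q^{-\ell^2}\,T\circ f\circ{\rm flip}
\end{equation}
defines an action of the braid group on $W_w(N):=\bigoplus_{\bU}W_\bU(N)$, where $\bU$ runs over the words of length $w$.
{\em This action factors through $S_w$.} Indeed, by the mirror image of (\ref{JM}), the double crossing of a block with one
strand is $1$ plus a relative trace from $\cH_{\ell-1}$ to $\cH_\ell$. Such a trace factors through a module induced from the
semisimple algebra $\cH_{\ell-1}$, hence through a projective $\cH_\ell$-module. The element $T^2$ is a product of $\ell$
conjugates of this double crossing by braids of the second block. So $T^2-1$, as a map of modules over the first block,
factors through a projective module, and therefore acts as zero on $W_w(N)$. Finally, $q^{2\ell^2}=1$.

For admissible $N,N'$ there is an isomorphism of $\C S_w\ot\cH_r$-modules
\begin{equation}\label{mackey}
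W_w(N\circ N')\cong\bigoplus_{u+u'=w}\Ind_{S_u\times S_{u'}}^{S_w}\bigl(W_u(N)\circ W_{u'}(N')\bigr).
\end{equation}
To see this, restrict $N\circ N'$ to $\cH_\ell^{\ot w}\ot\cH_r$ by the Mackey formula. A term in which some block takes strands
from both $N$ and $N'$ is projective over that block and contributes nothing. The other terms correspond to the ways of
assigning each block to $N$ or to $N'$. They are the translates, by shuffles of blocks, of the terms in which the blocks of $N$
come first.

For every multiset of elements of $\cU$ fix one word $\bU$, and let $S_\bU\subset S_w$ be its stabilizer.

\begin{lem}\label{l:mult}
The indecomposable admissible modules can be labelled as $Y(\rho,P)$, where $\rho$ is an irreducible representation of some
$S_\bU$ and $P$ is an indecomposable projective module over some $\cH_r$. One has $W_\bU(Y(\rho,P))=\rho\bt P$. The
multiplicity of $Y(\rho,P)$ as a summand of an admissible module $N$ equals that of $\rho\bt P$ as a summand of $W_\bU(N)$.
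\end{lem}

\begin{pf}
Put $Z:=U_1\circ\dots\circ U_w\circ\cH_r$, $\Gamma:=\C S_\bU\ot\cH_r$ and $W:=W_\bU$. By (\ref{mackey}), $W(Z)\cong\Gamma$.
The map $\Hom(Z,N)\to\Hom_\Gamma(\Gamma,W(N))$ is onto, by Frobenius reciprocity.

The map $\Hom(N,Z)\to\Hom_\Gamma(W(N),\Gamma)$ is onto as well. Indeed, composition with the projection $Z\to\bU$ onto the
trivial coset identifies $\Hom(N,Z)$ with $\Hom_{\cH_\ell^{\ot w}}(N,\bU)$. The same projection induces the standard symmetrizing
form on $\Gamma$, and this form identifies $\Hom_\Gamma(W(N),\Gamma)$ with $W(N)^*$.

Both surjectivity statements pass to the summands of $Z$. So for an indecomposable summand $Y$ of $Z$ the module $W(Y)$ is zero or
indecomposable projective, and every $\rho\bt P$ arises in this way. Suppose that $W(Y)\ne0$ is a summand of $W(N)$, with $N$
indecomposable. The inclusion and the projection lift to maps $Y\to N\to Y$ whose composition is not nilpotent. Hence $N\cong Y$.
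This proves the statement on multiplicities.

Given any indecomposable admissible $Y$, take the least $w$ for which $Y$ is a summand of a module induced from $\cH_\ell^{\ot w}$.
Then $Y$ is a summand of the module induced from some indecomposable summand $\bU$ of its own restriction. This $\bU$ is an outer
product, and by the minimality of $w$ none of its factors is projective. So $W_\bU(Y)\neq0$, and $Y$ is on our list. By
(\ref{mackey}), $W_{\bU'}(Z)=0$ unless the multiset $\bU'$ is contained in $\bU$. Hence $Y$ determines $\bU$.
\end{pf}

Put $s_\rho:=Y(\rho,\cH_0)^*\in K^*$. The lemma gives an analogue of Steinberg's tensor product formula,
\begin{equation}\label{stein}
Y(\rho,P)^*=s_\rho\cdot P^*.
\end{equation}
It also shows that $(s_\rho s_{\rho'})(N)$ is the multiplicity of $\rho\bt\rho'$ in the multiplicity space of the concatenated word.
So the $s_\rho$ are the products of Schur functions in a subalgebra $\bigotimes_{U\in\cU}\Lambda\subset K^*$. Let $p_r^U$ be the power
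sums of the factor labelled by $U$. Thus $p_r^U(N)$ is the trace of an $r$-cycle on $W_{U^{\bt r}}(N)$, for $N$ of degree $\ell r$. By
(\ref{mackey}),
\begin{equation}\label{add}
p_r^U(GG')=p_r^U(G)+p_r^U(G')\qquad\text{for group-like }G,G'.
\end{equation}
For $\ell\nmid r$ let $\pi_r\in K^*$ send $N$ to the scalar product of $p_r$ and $\cl N$. {\em The elements $\pi_r$ and $p_r^U$ generate
$K^*$.} Indeed, by (\ref{stein}) the quotient of $K^*$ by the ideal generated by the $p_r^U$ is dual to the span of the projective
modules, and $\cl$ is injective on that span.

\subsection{Projective summands}\label{s33}

\begin{lem}\label{l:fin}
Let $\cS$ be a closed set of indecomposable projective modules. Suppose that for some $C$ its members of degree $k$ have dimension at most
$C^k$. Then $\cS$ is finite.
\end{lem}

\begin{pf}
Otherwise lemma \ref{l:ring} gives a positive group-like series $G$ supported in $\cS$ with $G_1=[\cH_1]$. The rule
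$\phi(N):=\sum_PP^*(G)\dim\Hom(P,N)$ is additive on exact sequences and nonnegative on modules. It is multiplicative, because induction is
right adjoint to restriction. By H3) it defines a homomorphism $\phi:\Lambda\to\C$ with $\phi(s_\lambda)\ge0$, $\phi(p_1)=1$ and
$\phi(p_{2\ell})=0$. By Brauer reciprocity $\phi(s_\lambda)=0$ if $\dim S^\lambda>C^{|\lambda|}$, and this happens for large squares. By lemma
\ref{l:thoma},
$$
H(t):=\sum_k\phi(h_k)t^k=\prod_s(1+\beta_st)\Big/\prod_s(1-\alpha_st)
$$
with finitely many positive parameters. Since $\sum\alpha_s^{2\ell}=\sum\beta_s^{2\ell}$ and $\phi(p_1)=1$, there is at least one parameter
$\alpha_1$.

For the Wenzl modules $L^{(k,k)}$ of type $2$, formula (\ref{GW}) gives the class
$\sum_{j\in\mathbb Z}(h_{k+j\ell}h_{k-j\ell}-h_{k+1+j\ell}h_{k-1-j\ell})$. Therefore
$$
\sum_{k\ge0}\phi(L^{(k,k)})\,t^{2k}=\frac1{2\ell}\sum_{\xi^{2\ell}=1}(1-\xi^{-2})\,H(\xi t)H(\xi^{-1}t).
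$$
The terms $\xi=\pm1$ vanish, so this rational function has no real poles. Its Taylor coefficients are nonnegative, so by Pringsheim's theorem it
has no finite poles at all. However, at $t=\eta/\alpha_1$ only the terms $\xi=\eta^{\pm1}$ are singular, and their sum is
$(2-\eta^2-\eta^{-2})H(\eta t)H(\eta^{-1}t)$. As $\ell\ge3$, the number $\eta^2$ is not real, and $H(\eta^2/\alpha_1)\neq0$. So there is a pole,
a contradiction.
\end{pf}

Let $J\subset\Omega$, $0<|J|=i<\ell$. Denote by $\ev_J:K\to\C$ the algebra homomorphism which evaluates $\cl N$ at $p_r=p_r(J)$, $\ell\nmid r$. By
H3) and (\ref{clG}), for projective $P$,
\begin{equation}\label{evP}
\ev_J(P)=\sum_{\lambda\in\Pi_i}s_\lambda(J)\dim\Hom(P,L^\lambda).
\end{equation}
Introduce two series with coefficients in $K^*$ and two families of numbers:
\begin{gather*}
\Phi(t):=\exp\sum_{\ell\nmid r}\frac{\pi_r t^r}{r},\qquad Q_J(t):=\sum_P\ev_J(P)\,P^*\,t^{\deg P},\\
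g_{ij}:=\min(i,j)-\frac{ij}{\ell},\qquad g_i(U):=\sum_j(-1)^{j-1}g_{ij}\,[U:L_j].
\end{gather*}
Here $P$ runs over the indecomposable projective modules. Note that $\prod_{\zeta\in\Omega}\Phi(\zeta t)=1$.

\begin{pred}\label{p:Q}
In $K^*[[t]]$ one has
\begin{equation}\label{Q}
Q_J(t)=\prod_{\zeta\in J}\Phi(\zeta t)\cdot\exp\Bigl(-\sum_{U\in\cU}\sum_{r\ge1}g_i(U)\,p_r^U\,\frac{t^{\ell r}}r\Bigr).
\end{equation}
Moreover, $p_r^U(G(bJ))$ equals $(-1)^{i-1}b^{\ell r}$ for $U=L_i$, and $0$ for the other $U$.
\end{pred}

\begin{pf}
For an endomorphism $\gamma$ of an admissible module $N$ put $[N,\gamma]:=\sum_zz\,[N_z]\in K$, where $N_z$ are the generalized eigenspaces. For
any $\cH_\ell$-module $U$, the rule (\ref{cross}) and Frobenius reciprocity define $r-1$ endomorphisms of $U^{\circ r}$. Let $\gamma_r$ be their
product, and put $c_r(U):=\ev_J[U^{\circ r},\gamma_r]$.

{\em The numbers $c_r(U)$ are additive on exact sequences.} A submodule $U'\subset U$ gives a $\gamma_r$-stable filtration of $U^{\circ r}$ with
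associated graded module $(U'\oplus U/U')^{\circ r}$. The summands of the latter are labelled by words in two letters, and $\gamma_r$ rotates the
words. On an orbit of length $d>1$, the operator $\gamma_r$ is conjugate to its multiple by a primitive $d$-th root of unity. Hence only the two
constant words contribute.

By (\ref{evP}) and H4), $c_r(P_j)=0$ for $j\neq i$. Since the restrictions of $L^\lambda$ are semisimple,
$\Hom(P_i^{\circ r},L^\lambda)=W_{L_i^{\bt r}}(L^\lambda)$. So $c_r(P_i)=p_r^{L_i}(G(J))=:\theta_r$. The inverse of the Cartan matrix in H2) has
entries $(-1)^{i+j}g_{ij}$. Therefore
\begin{equation}\label{cr}
c_r(U)=(-1)^{i-1}\theta_r\,g_i(U),\qquad U\in\cU.
\end{equation}

{\em If $U\in\cU$ and $P'$ is a projective summand of some $U\circ N$, then $\ev_J(P')=0$.} Otherwise, by (\ref{evP}), there is a nonzero composition
$U\circ N\to P'\to L^\lambda$. It gives a nonzero composition of $\cH_\ell$-maps $U\to P'\to L^\lambda$. Over $\cH_\ell$ the module $P'$ is projective
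and $L^\lambda$ is semisimple. So the image of $U$ is not in the radical of $P'$, and $U$ maps onto an indecomposable projective module. This
contradicts $U\in\cU$.

Let $s_\rho(c)$ be the value of $s_\rho$ at $p_r^U=c_r(U)$. We prove by induction on the length $w$ of $\bU$ that
\begin{equation}\label{evY}
\ev_JY(\rho,P)=s_\rho(c)\,\ev_J(P).
\end{equation}
The case $w=0$ is trivial. Put $Z:=U_1\circ\dots\circ U_w\circ P$, with equal letters adjacent. Represent a conjugacy class of $S_\bU$ by the
corresponding product $\gamma$ of endomorphisms $\gamma_r$ of $Z$. Then $\ev_J[Z,\gamma]$ is $\ev_J(P)$ times the product of the $c_r(U)$ over the
cycles. Now decompose $[Z,\gamma]$ by lemma \ref{l:mult} and (\ref{mackey}). Since $W_\bU(Z)=\C S_\bU\bt P$, the module $Y(\rho,P)$ enters with the
coefficient $\Tr\rho(\gamma)$. Every other summand $Y(\rho',P')$ belongs to a proper sub-multiset of $\bU$, and then $P'$ is a summand of some
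$U_s\circ N$. By the preceding paragraph and the induction hypothesis, $\ev_J$ vanishes on such summands. The Frobenius character formula now gives
(\ref{evY}).

The generating series of the homogeneous components of $\ev_J$ is $\prod_{\zeta\in J}\Phi(\zeta t)$. So (\ref{stein}), (\ref{evY}) and the Cauchy
identity give
$$
\prod_{\zeta\in J}\Phi(\zeta t)=Q_J(t)\,\exp\sum_{U,r}c_r(U)\,p_r^U\,\frac{t^{\ell r}}r .
$$
To find $\theta_r$, evaluate this on the sum $G(\{1\})$ of the trivial modules. There $p_r^U=\delta_{U,L_1}$ and
$$
\Phi(t)=\frac{(1-t^\ell)^{1/\ell}}{1-t},\qquad Q_J(t)=\sum_{k<\ell}h_k(J)t^k=\frac{1-t^\ell}{\prod_{\zeta\in J}(1-\zeta t)}.
$$
Hence $c_r(L_1)=1-i/\ell=g_i(L_1)$, and $\theta_r=(-1)^{i-1}$ by (\ref{cr}). Both assertions follow.
\end{pf}

\subsection{Proof of the decomposition theorem}\label{s34}

By lemma \ref{l:fin}, the support of $G_R$ contains only finitely many projective modules.

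\smallskip
{\em Step 1: the summands of $V^{\ot\ell}$.} Let $U\in\cU$. On the copy of $\Lambda$ labelled by $U$, the series $G_R$ takes nonnegative integer values at
all Schur functions. By lemma \ref{l:thoma},
$$
p_r^U(G_R)=\sum_s\alpha_s^r-\sum_s(-\beta_s)^r
$$
with finitely many positive parameters. Let $\kappa=1$ and suppose that some $\alpha_s$ is present, or let $\kappa=-1$ and suppose that some $\beta_s$ is
present. We claim that then $U=L_j$ for some $j$, and $\kappa=(-1)^{j-1}$.

Let $\rho_w$ be the trivial (for $\kappa=1$) or the sign (for $\kappa=-1$) representation of $S_w$ attached to the word $U^{\bt w}$. Then
$s_{\rho_w}(G_R)>0$ for all $w$. So the modules $Y(\rho_w,P)$ in the support of $G_R$ form an infinite set $\cS$. The remaining $s_\rho$ span an ideal of
$\bigotimes\Lambda$, so $\cS$ is closed by (\ref{stein}). Lemma \ref{l:ring} gives a group-like series $G$ supported in $\cS$, with $G_k\neq0$ for all $k$. For it,
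$p_r^{U'}=0$ if $U'\neq U$, and $p_r^U=\kappa^{r-1}z^r$ for some $z$. Only finitely many $P$ occur in $\cS$, so $z\neq0$. Multiplying each $G_k$ by $b^k$, for a
suitable $b\in\C$, we may assume that $p_r^U(G)=\kappa$ for all $r$. By (\ref{Q}), all the series
$$
(1-t^\ell)^{\kappa g_i(U)}\prod_{\zeta\in J}\Phi(\zeta t),\qquad i=|J|,
$$
become polynomials on $G$. In particular $\Phi^\ell$ becomes a rational function. Let $v(\zeta)\in\frac1\ell\mathbb Z$ be the order of the pole of $\Phi$ at
$\zeta\in\Omega$, zeros counting negatively. Then $\sum_\Omega v=0$, and $\kappa g_i(U)-\sum_Jv$ is a nonnegative integer for every $J$.

We have $\kappa g_i(U)=\xi_1+\dots+\xi_i$, where $\xi\in\mathbb R^\ell$ has sum zero and $\xi_j-\xi_{j+1}=\kappa(-1)^{j-1}[U:L_j]$. By H2) the nonzero differences
are $\pm1$ and alternate in sign. So $\xi$ differs by a constant from the indicator function of a nonempty proper subset of $\{1,\dots,\ell\}$. By lemma \ref{l:min}
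this subset is an initial segment. Thus there is exactly one nonzero difference, and it is $+1$. This is the claim.

Consequently $p_r^U(G_R)=0$ if $U$ is not simple, and there are $a_{js}>0$ such that
\begin{equation}\label{frob}
p_r^{L_j}(G_R)=(-1)^{j-1}\sum_{s=1}^{m_j}z_{js}^r,\qquad z_{js}=(-1)^{j-1}a_{js}^\ell .
\end{equation}

{\em Step 2: the product formula.} Let $G'$ be the right hand side of (\ref{str}). The elements of $J_j(a)$ have $\ell$-th power $(-1)^{j-1}a^\ell$. So (\ref{add}),
(\ref{frob}) and proposition \ref{p:Q} give $s_\rho(G')=s_\rho(G_R)$ for all $\rho$. The series $G'$ is positive. Its support in degree $k$ consists of modules of
dimension at most $(\sum jm_j)^k$, so it too contains only finitely many projective modules.

Let $A:=\sum_PP^*(G_R)[P]$, a finite sum. By lemma \ref{l:mult}, $Y(\rho,P)$ is a summand of $Y(\rho,\cH_0)\circ P$. Hence, coefficientwise,
$$
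G_R=\sum_{\rho,P}s_\rho(G')\,P^*(G_R)\,[Y(\rho,P)]\ \le\ G'A .
$$
Let $y$ be an element of the basis of $K^*$. Then $y(G_R)^d\le y^d(G'A)$ for all $d$. Multiplication by $G'$ is a coalgebra map, so the right hand side equals
$(y(G')+y_+)^d(A)$, where $y_+\in K^*$ has no constant term and does not depend on $d$. Only boundedly many powers of $y_+$ are nonzero on $A$. Taking $d$-th roots and
letting $d\to\infty$ we get $y(G_R)\le y(G')$. The roles of $G_R$ and $G'$ can be exchanged, so $G_R=G'$.

\smallskip
{\em Step 3: Galois conjugation.} For $x\in\C^\times$ let $\omega(x)$ be the number of strings in (\ref{str}) containing $x$. The strings lying in one coset of $\Omega$
are nested. Hence they are exactly the nonempty proper subsets of that coset of the form $\{\omega\ge{\rm const}\}$.

By (\ref{clG}), $\sum_x\omega(x)x^r=\pi_r(G_R)$ for $\ell\nmid r$, and these numbers are rational. So for any field automorphism $\vartheta$ of $\C$, the function
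$\omega':=\omega\circ\vartheta^{-1}-\omega$ has vanishing moments of all orders $r$ with $\ell\nmid r$. For $\zeta\in\Omega$, all moments of $\omega'(x)-\omega'(\zeta x)$ then
vanish. Thus $\omega'$ is constant on the cosets of $\Omega$. It follows that $\vartheta$ maps each string in (\ref{str}) to a string.

For $\ell=3$ there is nothing to prove. If $\ell\notin\{3,4,6\}$, choose $d$ prime to $\ell$ with $2\le d\le\ell-2$, and $\vartheta$ with $\vartheta(\eta^2)=\eta^{2d}$. The image
of a string of length $j$ is a geometric progression with ratio $\eta^{2d}$, so multiplication by $\eta^{2d}$ takes exactly one of its points out of it. The image also consists of
$j$ consecutive vertices of a regular $\ell$-gon, so the number of such points is $\min(j,\ell-j,d,\ell-d)$. Hence $j=1$ or $j=\ell-1$.
\hfill\rule{6.5pt}{6.5pt}

\begin{cor}\label{c:sk}
Every Hecke type R-matrix over $\C$ with $\ell\notin\{4,6\}$ satisfies the one-dimensional source condition. Its symmetric and skew-symmetric algebras are Koszul.
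\end{cor}

\begin{pf}
For $3\le\ell<\infty$ only trivial and sign modules enter the factors of (\ref{str}). For $\ell=2$ use H1): an indecomposable $\cH_2$-module is one-dimensional or free. The case
$\ell=\infty$ is clear. By \cite{Sk1}, theorem 3.1, the source condition implies the Koszul property.
\end{pf}

\begin{remark}\label{r:46}{\rm
The values $\ell=4,6$ appear also in the classification of {\em unitary} R-matrices with two eigenvalues, which rests on positive Markov traces (see \cite{Le} and the references
there). The Gaussian unitary R-matrices with $\dim V=2$ and $3$, suitably normalized, have $\ell=4$ and $6$. They are exceptional. Indeed, their tensor representations are
semisimple, whereas for a non-exceptional non-scalar $R$ formula (\ref{str}) makes $P_1$ or $P_{\ell-1}$ a summand of $V^{\ot\ell}$. So both exclusions in theorem \ref{t:str} are
necessary. These examples are not skew invertible, and Skryabin's question over $\C$ remains open for these two values of $\ell$.}
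\end{remark}

\section{Spectral parameterization and the ideal of identities}\label{s4}

We return to the setting i)--iv) with arbitrary $q$. In subsection \ref{s41} we determine the relations in the characteristic subalgebra. In subsection \ref{s42} we differentiate
them and finish the proof of theorem \ref{t:main}.

\subsection{Relations among the Schur functions}\label{s41}

Proposition \ref{p:hom} requires vanishing on each indecomposable summand separately. The next lemma reduces this to a computation with products.

\begin{lem}\label{l:red}
Let $3\le\ell<\infty$. An element of $K^*$ vanishes on the support of $G_R$ if and only if it vanishes on all products
\begin{equation}\label{prods}
\prod_{j=1}^{\ell-1}\prod_{s=1}^{m_j}G(b_{js}J_{js}),\qquad b_{js}\in\C^\times,\quad J_{js}\subset\Omega,\quad|J_{js}|=j.
\end{equation}
\end{lem}

\begin{pf}
There is no cancellation in (\ref{str}), so the products (\ref{prods}) are supported in the support of $G_R$. This gives one implication.

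Let $\mathcal A$ be the quotient of $K^*$ by the annihilator of that support. By (\ref{frob}) and lemma \ref{l:thoma}, the image of $\bigotimes\Lambda$ in $\mathcal A$ is the algebra
$\mathcal Z$ of polynomials in independent variables $z_{js}$, symmetric in $s$ for each $j$. Here $p_r^{L_j}=(-1)^{j-1}\sum_sz_{js}^r$. By (\ref{stein}) and lemma \ref{l:fin},
$\mathcal A$ is a free $\mathcal Z$-module of finite rank. By (\ref{Q}),
\begin{equation}\label{QA}
Q_J(t)=\prod_{\zeta\in J}\Phi(\zeta t)\prod_{j,s}(1-z_{js}t^\ell)^{g_{ij}}\ \in\ \mathcal A[t].
\end{equation}
Give the $z_{js}$ distinct nonzero values, and let $\mathcal A_z$ be the resulting finite dimensional algebra. By freeness it suffices to show that every character of $\mathcal A_z$ has the
form (\ref{prods}), and that $\mathcal A_z$ is reduced.

Fix a character of $\mathcal A_z$ and a number $b\neq0$. Let $j$ be the index with $b^\ell=z_{js}$ for some $s$, or $j=0$ if there is none. Apply lemma \ref{l:min} to the orders of
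(\ref{QA}) at $t=1/b$. It gives a set $J_0\subset\Omega$ with $j$ elements such that $\Phi$ has a pole of order $1_{J_0}(\zeta)-j/\ell$ at $\zeta/b$. For $j>0$ these are the orders of
$\Phi$ on $G(bJ_0^{-1})$, by (\ref{clG}). The rational function $\Phi^\ell$ is determined by its zeros and poles and by $\Phi(0)=1$. So our character agrees with some product
(\ref{prods}) on all $\pi_r$. By proposition \ref{p:Q} it agrees with that product on all $p_r^U$ as well, hence everywhere.

Let $\delta:\mathcal A_z\to\C$ be a derivation at this character, and put $\psi(t):=\sum_{\ell\nmid r}\delta(\pi_r)t^r/r$. By (\ref{QA}),
$\sum_{\zeta\in J}\psi(\zeta t)=\delta Q_J/Q_J$. The order of $Q_J$ at $1/b$ is $\min(|J|,|J_0|)-|J\cap J_0|$. If $1\in J_0$, take $J=\{1\}$; otherwise take $J=\Omega\setminus\{1\}$. In both
cases $Q_J(1/b)\ne0$ and $\delta Q_J/Q_J=\pm\psi$. Thus the rational function $\psi$ has no finite poles.

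By (\ref{evP}), each nonzero coefficient of $Q_{\{1\}}\in\mathcal A[t]$ is a basis element $P^*$, and so it does not vanish on $G_R$. Hence the degree of $Q_{\{1\}}$ equals the degree of its
value on $G_R$. On every character with all $z_{js}\neq0$ the value has the same degree $\sum(\ell-j)m_j$, because
$\prod_{\zeta\in\Omega}Q_{\{1\}}(\zeta t)=\prod(1-z_{js}t^\ell)^{\ell-j}$. So $\psi=\delta Q_{\{1\}}/Q_{\{1\}}$ is bounded at infinity, and $\psi=\psi(0)=0$. Since the $\pi_r$ generate
$\mathcal A_z$, we get $\delta=0$. Thus $\mathcal A_z$ is reduced.
\end{pf}

\begin{pred}\label{p:ker}
The series $E_R$ is rational, and part a) of theorem \ref{t:main} holds. For $\ell\neq2$, the kernel of $\Lambda\to\cM$ equals $I_{m|n}$ if and only if all zeros of $E_R$ are real. This is
always the case if $\ell\notin\{2,4,6\}$.
\end{pred}

\begin{pf}
Let first $\ell=\infty$ or $\ell=2$. Then $s_\lambda(N)$ is a nonnegative integer for each summand $N$ of $V^{\ot k}$. For $\ell=\infty$ it is a multiplicity. For $\ell=2$ the sign and
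trivial characters coincide, and by H1) the module $N$ is a summand of a sum of $q$-permutation modules. Such modules, and the homomorphisms between them, lift to a generic parameter
(\cite{DJ}; \cite{Sk2}, lemma 2.1). Since $e_\lambda(N)$ is the dimension of the space of homomorphisms to a $q$-permutation module, $s_\lambda(N)$ is the multiplicity in the lift of the Specht
module with the transposed diagram.

Apply lemma \ref{l:thoma} to the homomorphism $f\mapsto f(V^{\ot\deg f})$. We find that $E_R$ is rational with real zeros, and that $s_\lambda(V^{\ot k})=0$ exactly when
$s_\lambda\in I_{m|n}$. By nonnegativity these $s_\lambda$ vanish on every summand. For $\ell=\infty$ the other $s_\lambda$ are dual to distinct simple summands. So in these two cases the
assertions about the kernel follow from proposition \ref{p:hom}.

Now let $3\le\ell<\infty$. The numbers $f(N)$ define a homomorphism $\Lambda\to K^*$. By Frobenius reciprocity, the value of $E(u)$ on a product of group-like series is the product of its
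values on the factors. For $j\le\ell-2$, the sign module of $\cH_k$ is a Wenzl module of type $j$ exactly when $k\le j$. For $j=\ell-1$ all the Wenzl modules are sign modules. So the value of
$E(u)$ on $G(J)$ is
$$
\prod_{x\in J}(1+xu)\quad\text{if }|J|\le\ell-2,\qquad\qquad(1-p_1(J)u)^{-1}\quad\text{if }|J|=\ell-1 .
$$
In particular, by (\ref{str}),
\begin{equation}\label{ER}
E_R(u)=\prod_{j\le\ell-2}\ \prod_s\prod_{x\in J_j(a_{js})}(1+xu)\Big/\prod_s(1-a_{\ell-1,s}\,u).
\end{equation}
No string contains a negative number, so this fraction is in lowest terms. Hence $m=\sum_{j\le\ell-2}jm_j$ and $n=m_{\ell-1}$, and $E_R$ has a non-real zero exactly when $R$ is exceptional.

Each product (\ref{prods}) restricts on $\Lambda$ to the map (\ref{par}) evaluated at some point $(x,y)$. By lemma \ref{l:red} and proposition \ref{p:hom}, the kernel of $\Lambda\to\cM$ consists
of the functions vanishing at all these points. So it contains $I_{m|n}$. If $R$ is not exceptional, the points are dense in $\C^{m+n}$, and the kernel is $I_{m|n}$. If $R$ is exceptional, they lie
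in finitely many proper linear subspaces. Then some nonzero symmetric multiple of $\Delta$ vanishes on them, and by (\ref{BR}) the kernel is larger.

Finally, for every $\ell$ the number $s_{[m|n]}(V^{\ot mn})$ is the value of $\Delta$ at a point where (\ref{par}) equals $E_R$. It is nonzero, because the numerator and the denominator of $E_R$
are coprime. Hence $s_{[m|n]}(M)\ne0$.
\end{pf}

The strings can be read off from (\ref{ER}). So for $3\le\ell<\infty$ the series $E_R$ determines the modules $V^{\ot k}$ up to isomorphism. Over $\C$ and for these $\ell$, this settles a point
left open in the introduction of \cite{Sk2}.

\subsection{The Cayley-Hamilton identities}\label{s42}

\begin{lem}\label{l:gen}
As a $\C[t]$-module, $\cJ_{m|n}$ is generated by $I_{m|n}$ and $\partial I_{m|n}$. Its image in $\C[\mu,\nu][t]$ is (\ref{ideal}).
\end{lem}

\begin{pf}
Let $f\in\cJ_{m|n}$. Its image is $\chi g$, with $g$ symmetric in $\mu$ and in $\nu$. If $mn>0$, substitute $x_1=-y_1=s$. The image of $f$ becomes independent of $s$ and vanishes at $t=qs$, so it
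becomes zero. By symmetry $\Delta$ divides $g$. If $mn=0$, then $\Delta=1$. Thus the image of $\cJ_{m|n}$ lies in (\ref{ideal}).

Let $\lambda\supset[m+1|n+1]$. The image of $\sigma s_\lambda$ is the supersymmetric polynomial of type $(m+1|n+1)$ with the additional variables $x_{m+1}=qt$ and $y_{n+1}=-q^{-1}t$. It is zero if
$\lambda\supset[m+2|n+2]$. Otherwise it is given by (\ref{BR}), and we obtain
$$
\partial s_\lambda\ \mapsto\ (-1)^mq^{n-m}\,\Delta\,\chi(t)\ s_\alpha(x,qt)\,s_\beta(y,-q^{-1}t),
$$
where $\alpha$ and $\beta$ are the diagrams attached to $[m+1|n+1]$. At $t=0$ the products of the last two factors span $\C[\mu,\nu]^{S_m\times S_n}$. By induction on the degree, these images generate
(\ref{ideal}) over $\C[t]$. The kernel of the parameterization on $\Lambda[t]$ is $I_{m|n}[t]$, and the lemma follows.
\end{pf}

\noindent{\bf Proof of theorem \ref{t:main}.} Rationality and part a) are contained in proposition \ref{p:ker}. Together with proposition \ref{p:der} and lemma \ref{l:gen}, they show that
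$\cJ_{m|n}$ consists of identities. By (\ref{BR}), the polynomials in (\ref{CH}) and (\ref{CHf}) have the images $\Delta\chi$ and $\Delta^2\chi$. This proves b).

Since $\cJ_{m|n}\cap\Lambda=I_{m|n}$, the conclusion of c) forces the kernel of $\Lambda\to\cM$ to be $I_{m|n}$. In view of proposition \ref{p:ker}, it remains to assume that the kernel is $I_{m|n}$ and
to show that every identity lies in $\cJ_{m|n}$.

Take $\varphi=D^{\ot c}X_c$ and $\lambda=\varnothing$ in (\ref{step1}). This gives the Newton relations (cf.\ \cite{IOP})
$$
(1+q^{-2}+\dots+q^{2-2c})\,e_c(M)=\sum_{j=1}^c(-q)^{1-j}\,\Tr_R(M^{\overline j})\,e_{c-j}(M).
$$
So $\Tr_RM^{\overline j}\in{\rm Char}(R,F)$, and the series $\sum_{j\ge1}(-q)^{1-j}\Tr_R(M^{\overline j})\,u^j$ is parameterized by
$$
\frac{1-E(q^{-2}u)/E(u)}{1-q^{-2}}\quad\text{if }q^2\neq1,\qquad\qquad\frac{uE'(u)}{E(u)}\quad\text{if }q^2=1,
$$
with $E(u)$ as in (\ref{par}). This function vanishes at $u=0$ and is bounded at infinity. It has a simple pole at each of the points $-q/\mu_i$, $-q/\nu_j$, and no other poles. Hence
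$\Tr_RM^{\overline j}\mapsto\sum_\xi d_\xi\,\xi^j$ for $j\ge1$, where $\xi$ runs over the $m+n$ eigenvalues and the $d_\xi\in\C(\mu,\nu)$ are nonzero.

If $f$ is an identity, then so is $t^jf$. Taking the R-trace we get $\sum_\xi d_\xi\,\xi^jf(\xi)=0$ for all $j\ge1$. By the Vandermonde determinant, $f(\xi)=0$ for every $\xi$, that is,
$f\in\cJ_{m|n}$. Formula (\ref{ideal}) was obtained in lemma \ref{l:gen}.
\hfill\rule{6.5pt}{6.5pt}

\begin{remark}\label{r:2}{\rm
Let $q^2=-1$, let $V$ have the basis $v_1,v_2$, and let $F$ be the flip. Put $R=q(I+N)$, where
$$
N(v_1\ot v_1)=0,\qquad N(v_1\ot v_2)=N(v_2\ot v_1)=v_2\ot v_1-v_1\ot v_2,\qquad N(v_2\ot v_2)=v_1\ot v_1 .
$$
This is a special case of a solution listed in \cite{Hi}. One checks directly that i)--iv) hold, with $D=q^{-1}{\rm diag}(1,-1)$, and that $E_R(u)=(1+u)/(1-u)$. The $\cH_2$-module $V^{\ot2}$ is free,
so $e_1(M)^2=2e_2(M)$ by proposition \ref{p:hom}. This relation is not in $I_{1|1}$. Thus at $\ell=2$ the identities (\ref{CH}) and (\ref{CHf}) hold, but the eigenvalues need not be independent.}
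\end{remark}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

We collect here three auxiliary statements. The first is a form of the Edrei-Thoma theorem, which was applied to R-matrices in \cite{Hai,Da}. The second is a form of the ring theorem of Kerov and Vershik.
Both theorems are discussed in \cite{Ke}.

\begin{lem}\label{l:thoma}
Let $\phi:\Lambda\to\C$ be a homomorphism with all $\phi(s_\lambda)\ge0$. Suppose that some $\phi(s_\lambda)$ is zero, or that all of them are integers. Then
$$
\sum_k\phi(h_k)t^k=\prod_{s=1}^b(1+\beta_st)\Big/\prod_{s=1}^a(1-\alpha_st)
$$
with finite $a,b$ and positive $\alpha_s,\beta_s$. Moreover, $\phi(s_\lambda)=0$ if and only if $\lambda\supset[a+1|b+1]$.
\end{lem}

\begin{pf}
We have $\sum_{\lambda\vdash k}\phi(s_\lambda)\dim S^\lambda=\phi(p_1)^k$, and for square diagrams $\dim S^\lambda$ grows faster than any exponential in $k$. So integrality implies that some value is zero.
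By the Edrei-Thoma theorem, the series is $e^{\gamma t}$ times a product of the stated form, possibly infinite, with $\gamma\ge0$. If $\gamma>0$ or the product is infinite, then all $\phi(s_\lambda)$ are
positive. The last assertion follows from the tableau formula for hook Schur functions \cite{BR}.
\end{pf}

\begin{lem}\label{l:ring}
Every infinite closed set $\cS$ of indecomposable admissible modules contains the support of a positive group-like series $G$ with $G_1=[\cH_1]$. All components $G_k$ of this series are nonzero.
\end{lem}

\begin{pf}
Consider the series $G$ with nonnegative coefficients, supported in $\cS$, such that $1(G)=1$ and $(\pi_1y)(G)=y(G)$ for all $y\in K^*$. Since $\pi_1^k=\sum_{\deg N=k}(\dim N)N^*$, they form a compact convex set,
and all their components are nonzero. The set is not empty: take a limit point of the systems of restrictions of $[N]/\dim N$, for $N\in\cS$ of growing degree. Let $G$ be an extreme point. For $N$ of degree $k$,
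$$
y(G)=(N^*y)(G)+\bigl((\pi_1^k-N^*)y\bigr)(G).
$$
As functions of $y$, both terms on the right are nonnegative multiples of elements of our convex set. So the first is proportional to $y(G)$. Putting $y=1$ we find $(N^*y)(G)=N^*(G)\,y(G)$.
\end{pf}

\begin{lem}\label{l:min}
Let $S$ be a subset of $\{1,\dots,\ell\}$ with $j<\ell$ elements, and let $v:\Omega\to\mathbb R$ have sum zero. Suppose that
$$
|S\cap\{1,\dots,i\}|-\frac{ij}\ell-\sum_{\zeta\in J}v(\zeta)
$$
is a nonnegative integer whenever $J\subset\Omega$ and $0<|J|=i<\ell$. Then $S=\{1,\dots,j\}$, and $v=1_{J_0}-j/\ell$ for a set $J_0\subset\Omega$ with $j$ elements.
\end{lem}

\begin{pf}
The case $i=1$ shows that the values of $v+j/\ell$ are integers not exceeding $1$. The case $i=\ell-1$ shows that they are nonnegative. Their sum is $j$, so $v+j/\ell=1_{J_0}$ with $|J_0|=j$. If $j>0$, the choice
$J=J_0$ gives $|S\cap\{1,\dots,j\}|\ge j$.
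\end{pf}

\end{document}
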